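\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Step}{\textit{Step }}

\title[Symplectic Surfaces Bounding Zero Circles]{Symplectic Surfaces Bounding\\ the Zeros of a Harmonic 2-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the existence problem for embedded symplectic surfaces whose boundary lies on the zero circles of a near-symplectic 4-manifold. A map of a surface that spans some of these circles, with their canonical orientations, is homotopic to a symplectic embedding if and only if each of its components has positive area. The genus is prescribed and the form is not altered. Consequently the zero set of every near-symplectic form on a closed 4-manifold bounds a smooth symplectic surface. By a theorem of Taubes, such a surface exists in the class attached to any Seiberg-Witten basic class, and it can be taken planar if the 4-manifold is simply connected.
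\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
For a generic metric on a closed oriented 4-manifold $X$ with $b^+>0$, there is a self-dual harmonic 2-form $\omega$ that vanishes transversely along a union $Z$ of circles and is symplectic elsewhere \cite{Ho2}. Taubes \cite{T99} proved that a non-zero Seiberg-Witten invariant forces $Z$ to bound a pseudo-holomorphic subvariety of $X\setminus Z$. Here the word ``bound'' has only a homological meaning. The almost complex structure is singular along $Z$, and the regularity of the subvariety there is raised as a serious question in \cite[Section 1]{T99}. For special metrics, the subvariety is a union of smooth half-disks near all but finitely many points of $Z$ \cite{T98}.

Later work has approached this boundary in different ways. Gerig \cite{Ge1,Ge2} replaces a neighborhood of $Z$ by a cylindrical end and recovers the Seiberg-Witten invariants modulo $2$ from punctured curves, whose ends need not close up to a smooth boundary on $Z$. Perutz \cite{Pe2} builds a boundary condition along $Z$ into the definition of his Lagrangian matching invariants. Gay and Kirby \cite[Remark 4]{GK} propose to look for symplectic cylinders joining two zero circles, as a means of cancelling them. One question lies behind all three:
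\begin{quote}
Does $Z$ bound a smoothly embedded symplectic surface? If it does, which homology classes and which genera occur?
\end{quote}
To our knowledge this question has remained open, even in the presence of a non-zero Seiberg-Witten invariant. This paper answers it for every near-symplectic form.

\subsection{The Existence Theorem}
A closed 2-form $\omega$ on an oriented 4-manifold $X$ is \textit{near-symplectic} if at each point either $\omega\wedge\omega>0$, or $\omega=0$ and $\nabla\omega$ has rank $3$. Equivalently, $\omega$ is self-dual for some metric and transverse to the zero section of $\Lambda^+$ \cite{ADK}. The zero set $Z$ is a 1-manifold, and its compact components are called \textit{zero circles}. They have a canonical orientation: a tangent vector $\tau$ of $Z$ is positive if the quadratic form
\[
\nu\mapsto(\nabla_\nu\omega)(\tau,\nu)
\]
on the normal bundle has two positive eigenvalues and one negative eigenvalue \cite[Section 2.3]{Pe1}. Integration of $\omega$ defines the \textit{area} homomorphism $\langle\omega,\cdot\rangle:H_2(X,Z;\Z)\to\R$.

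\begin{definition}
Let $\Sigma$ be a compact oriented surface without closed components. A \textit{spanning map} is a smooth map $f:\Sigma\to X$ that takes $\partial\Sigma$ diffeomorphically onto a union of zero circles, preserving orientations. It is a \textit{symplectic embedding} if it is a smooth embedding up to the boundary, $f^{-1}(Z)=\partial\Sigma$, and $f^*\omega>0$ on $\Sigma\setminus\partial\Sigma$.
\end{definition}

\begin{theorem}\label{T1}
Let $(X,\omega)$ be any near-symplectic 4-manifold, not necessarily compact. A spanning map $f:(\Sigma,\partial\Sigma)\to(X,Z)$ is homotopic, as a map of pairs, to a symplectic embedding if and only if
\begin{equation}\label{E1.1}
\int_{\Sigma'}f^*\omega>0\quad\text{for every component }\Sigma'\subset\Sigma.
\end{equation}
\end{theorem}

The necessity of \eqref{E1.1} is clear. The theorem says that there is no other constraint: no adjunction formula restricts the genus, and no intersection number prevents different components from being disjoint.

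\subsection{Consequences for Closed 4-Manifolds}
In this subsection $X$ is closed and connected, and $Z\neq\emptyset$. The image of a symplectic embedding with boundary the whole of $Z$ is called a \textit{symplectic Seifert surface}.

\begin{corollary}\label{C1}
A class $E\in H_2(X,Z;\Z)$ with $\partial E=[Z]$ is represented by a connected symplectic Seifert surface if and only if $\langle\omega,E\rangle>0$. Such classes always exist. Each of them has representatives of every sufficiently large genus, and of every genus $g\geq0$ if $X$ is simply connected.
\end{corollary}

Let $K$ be the canonical bundle of $(X\setminus Z,\omega)$. The next result is a counterpart of Taubes' theorem for surfaces that are smooth up to $Z$.

\begin{corollary}\label{C2}
Suppose that a $\mathrm{spin}^c$ structure $\s$ has a non-zero Seiberg-Witten invariant, computed in the chamber of $\omega$ if $b^+=1$. Then there is a connected symplectic Seifert surface $\Sigma$ such that $2[\Sigma]$ is Poincar\'e dual to $c_1(\s)+c_1(K)\in H^2(X\setminus Z;\Z)$. If $X$ is simply connected, then $\Sigma$ may be taken planar.
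\end{corollary}

\begin{corollary}\label{C3}
If $X$ is simply connected, then the zero circles bound pairwise disjoint symplectic disks, and any two of them cobound a symplectic annulus.
\end{corollary}

For instance, \cite[Example 5]{GK} gives a near-symplectic form with two zero circles on $\#^3\mathbb{CP}^2$. These circles cobound a symplectic annulus, although they cannot be cancelled, since $\#^3\mathbb{CP}^2$ is not symplectic. The cancellation proposed in \cite{GK} must therefore depend on the particular neighborhood of the cylinder that is required there.

\begin{remark}
Our surfaces are symplectic, and we do not claim that they are pseudo-holomorphic for a given metric. The regularity of Taubes' subvarieties themselves is not settled here. What Corollary \ref{C1} shows is that the existence of a symplectic Seifert surface retains nothing from his theorem beyond the positivity of one number.
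\end{remark}

\subsection{Relations with Earlier Work}
In a symplectic 4-manifold, every class of positive area is represented by an immersed symplectic surface. This was deduced by Li \cite{Li} from Gromov's $h$-principle. Embedded representatives are obstructed by the adjunction formula and by positivity of intersections. In the near-symplectic setting, Auroux, Donaldson and Katzarkov \cite{ADK} construct closed symplectic surfaces as fibers of singular Lefschetz pencils. Gay and Kirby \cite{GK} start from a closed surface and build the form around it.

Our proof also begins with Gromov's theorem, and its content lies in the removal of double points. The principle that a flexible concave end can absorb double points is due to Eliashberg and Murphy \cite{EMu}, for Lagrangians in higher dimensions. The flexibility that we need is an explicit instance of the destabilization of knots with overtwisted complement; compare \cite{Dy}. We combine it with the classical light bulb trick and the stabilization theorem of Fuchs and Tabachnikov \cite{FT}.

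\subsection{Organization}
The proof of Theorem \ref{T1} has three ingredients.

\smallskip
\textbf{Normal Form.} A punctured neighborhood of a zero circle is the concave end of a symplectization. Section \ref{S2} sets up this identification, which is not smooth along $Z$, in a way that still produces surfaces with smooth boundary.

\smallskip
\textbf{Transverse Links.} Suppose a transverse knot in the contact boundary of this neighborhood runs once along the zero circle. In Section \ref{S3} we show that twisting it around the circle, in either direction, amounts to a stabilization. It follows that homotopic links of this kind are transversely isotopic, up to twisting.

\smallskip
\textbf{Double Points.} In Section \ref{S4} we enclose the boundary circles and all double points of a symplectic immersion in a single domain with convex boundary. The part of the surface inside this domain is then replaced by the trace of a transverse isotopy.

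\smallskip
The corollaries are proved in Section \ref{S5}. The Seiberg-Witten equations are used only for Corollary \ref{C2}.

\section{The Geometry near a Zero Circle}\label{S2}

The goal of this section is Proposition \ref{P2.2}. It refines Honda's normal form \cite{Ho1} by keeping track of an annulus.

\subsection{The Model}\label{S2.1}
On $\R_t\times\R^3$, write $x+iy=\rho e^{i\varphi}$ and $r^2=\rho^2+z^2$. Following \cite[Section 2]{T99}, set
\[
a=\tfrac12\rho^2-z^2,\qquad h=\rho^2z,\qquad \Theta=dt\wedge da+d\varphi\wedge dh.
\]
The form $\Theta$ is near-symplectic. It vanishes on the $t$-axis, whose canonical orientation is that of $\partial_t$. Its primitive $\lambda=-a\,dt-h\,d\varphi$ is smooth and is invariant under each of the maps
\[
(t,x,y,z)\mapsto(t+\ell,x,y,z),\qquad (t,x,y,z)\mapsto(t+\ell,x,-y,-z).
\]
The two quotients are the \textit{even} and the \textit{odd} model. In either one, let $C$ be the zero circle.

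On the complement of $C$, define $s\in\R$ and $\theta\in[0,2\pi]$ by
\[
(-a,-h)=e^s(\cos\theta,\sin\theta).
\]
We take $\theta=0$ on the negative $z$-axis and $\theta=2\pi$ on the positive $z$-axis, so $\theta=\pi$ on the plane $z=0$. Then
\begin{equation}\label{E2.1}
\lambda=e^s\alpha,\qquad \alpha=\cos\theta\,dt+\sin\theta\,d\varphi.
\end{equation}
The Liouville vector field of $\lambda$ is $\partial_s$, and $s\to-\infty$ exactly at $C$. Thus the complement of $C$ is the symplectization of $Y=\{s=0\}$, an $S^2$-bundle over the circle. The sets $\{s\leq s_0\}\cup C$ form a basis of closed neighborhoods of $C$, which we call \textit{tubes}.

\begin{definition}
A \textit{segment} is the contact manifold $(I\times S^2,\ker\alpha)$, where $I$ is a closed interval in the variable $t$. An \textit{equatorial strand} in a segment is an arc
\[
\{\theta=\pi,\ \varphi=\varphi_0(t)\},
\]
oriented by decreasing $t$, with $\varphi_0$ an arbitrary smooth function. The same equations define an \textit{equatorial knot} in $Y$ if $\varphi_0$ is compatible with the identification that defines the model. The corresponding \textit{equatorial annulus} is $C\cup\{z=0,\ \varphi=\varphi_0(t)\}$.
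\end{definition}

Since $\alpha=-dt$ where $\theta=\pi$, every equatorial knot is positively transverse. Away from $C$, the equatorial annulus is the cylinder over this knot in the symplectization. It is smooth up to its boundary $C$, and $\Theta$ restricts on it to $\rho\,dt\wedge d\rho$. Hence it is symplectic, and it induces the canonical orientation on $C$.

\subsection{The Normal Form}
Now let $C$ be a zero circle of $(X,\omega)$. By \cite{Ho1}, or by Step 1 in the proof of \cite[Lemma 3.1]{Pe1}, a neighborhood of $C$ has coordinates from the even or the odd model in which
\[
\omega=\sum_{i,j}S_{ij}(t)\,x_i\beta_j+O(r^2).
\]
Here $(x_1,x_2,x_3)=(x,y,z)$, and $\beta_1=dt\wedge dx+dy\wedge dz$, $\beta_2$, $\beta_3$ are the standard self-dual forms. The symmetric matrix $S(t)$ is the direct sum of a positive definite $2\times2$ block and a negative number. The form $\Theta$ corresponds to $S=\operatorname{diag}(1,1,-2)$. We fix such coordinates.

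\begin{proposition}\label{P2.2}
To each equatorial annulus $A$ one can assign a homeomorphism $\Psi_A$ between two neighborhoods of $C$, fixing $C$ pointwise, with the following properties.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{N1} Away from $C$, the map $\Psi_A$ is a diffeomorphism and $\Psi_A^*\omega=\Theta$.
\item\label{N2} $\Psi_A(A)=A$ near $C$.
\item\label{N3} For any two equatorial annuli $A$ and $A'$, there is an isotopy of $X$ through homeomorphisms that starts at the identity and ends at a map equal to $\Psi_{A'}\circ\Psi_A^{-1}$ near $C$. It fixes $Z$, is smooth and symplectic on $X\setminus Z$, and is supported in any prescribed neighborhood of $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\omega_\tau=(1-\tau)\Theta+\tau\omega$ for $\tau\in[0,1]$. The conditions on $S$ are convex. Hence, near $C$, each $\omega_\tau$ is symplectic off $C$ with $|\omega_\tau^{-1}|=O(r^{-1})$. The radial Poincar\'e lemma gives $\omega-\Theta=d\beta$ with $\beta=O(r^2)$.

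\smallskip
\Step 1. Construction of $\Psi_A$. Rotate $(x,y)$ through the angle $\varphi_0(t)$, so that $A=\{y=z=0,\ x\geq0\}$. At points of $A$ we have $\omega_\tau=x\,\widetilde\omega_\tau$, where $\widetilde\omega_\tau$ is smooth up to $x=0$. For small $x$ the form $\widetilde\omega_\tau$ is non-degenerate. So is its restriction to $TA$, because $S$ is positive on the plane $z=0$.

The $\omega_\tau$-orthogonal complement of $TA$ is therefore spanned by $\partial_y+v_1$ and $\partial_z+v_2$, where $v_1,v_2$ are tangent to $A$ and smooth up to $C$. Define
\[
b_1=\beta(\partial_y+v_1),\qquad b_2=\beta(\partial_z+v_2),\qquad H_\tau=-b_1y-b_2z.
\]
The $b_i$ are smooth functions of $(\tau,t,x)$ of order $O(x^2)$, which we extend smoothly to $x<0$. In the odd model they change sign together with $y$ and $z$, so $H_\tau$ is well defined. We have $dH_\tau=O(r^2)$, and $\beta+dH_\tau$ annihilates the $\omega_\tau$-orthogonal complement of $TA$.

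The vector field $V_\tau$ defined off $C$ by
\[
\iota_{V_\tau}\omega_\tau=-\beta-dH_\tau
\]
is consequently tangent to $A$, and $|V_\tau|=O(r)$. Its flow $\psi_\tau$ exists for $\tau\in[0,1]$ on a punctured neighborhood of $C$. It changes $r$ by a bounded factor and moves points by $O(r)$, so it extends by the identity over $C$. Moser's computation gives $\psi_\tau^*\omega_\tau=\Theta$. Thus $\Psi_A=\psi_1$ satisfies \ref{N1} and \ref{N2}.

\smallskip
\Step 2. Proof of \ref{N3}. Let $\psi'_\tau$ be the flow associated to $A'$. The two generating vector fields differ by an $\omega_\tau$-Hamiltonian vector field. Hence
\[
\Psi_A\circ\psi_\tau^{-1}\circ\psi'_\tau\circ\Psi_A^{-1}
\]
is an $\omega$-Hamiltonian isotopy on a punctured neighborhood of $C$, from the identity to $\Psi_{A'}\circ\Psi_A^{-1}$. Multiply its Hamiltonian by a cut-off function equal to $1$ near $C$. The isotopy changes $r$ by a bounded factor, so the trajectories sufficiently close to $C$ are not affected. The new flow has the required properties.
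\end{proof}

\section{Transverse Links and Segments}\label{S3}

In this section $(M,\xi)$ is a co-oriented contact 3-manifold, and all transverse links are oriented positively. The main result is Proposition \ref{P3.3}.

\subsection{Review}
We write $L\simeq L'$ for transverse isotopy, and $S(L)$ for the stabilization of a transverse knot $L$. Three standard facts will be used.
\begin{enumerate}[label=(T\arabic*)]
\item\label{Ta} Stabilization is performed in a small ball around any point of $L$. The transverse isotopy class of $S(L)$ depends only on that of $L$; see \cite[Section 2]{Et}.
\item\label{Tb} The negative Markov move is a stabilization; see \cite{Et,OS}. Explicitly, consider a chart with contact form $dt+R^2d\varphi$, where $(R,\varphi)$ are polar coordinates. Suppose that $L$ meets the solid cylinder $\{t\in J,\ R\leq R_0\}$ in a single helical arc on $\{R=R_0\}$, along which $t$ decreases and $\varphi$ increases. Then adding one full turn to this helix produces $S(L)$.
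\item\label{Tc} If two transverse knots $L,L'$ are smoothly isotopic in $M$, then $S^m(L)\simeq S^n(L')$ for some $m,n\geq0$.
\end{enumerate}
The Legendrian form of \ref{Tc} is due to Fuchs and Tabachnikov \cite{FT}, and it is proved for an arbitrary contact 3-manifold in \cite[Theorem 4.1]{DG}. The transverse form follows by taking positive push-offs. Indeed, every transverse knot is the push-off of a Legendrian knot, a negative Legendrian stabilization does not change the push-off, and a positive one stabilizes it \cite{Et}.

\subsection{Twisting an Equatorial Strand}
Suppose that $M$ contains a segment, and that a transverse knot $L$ meets it in an equatorial strand. For $n\in\Z$, let $L(n)$ be the knot obtained by changing $\varphi_0$ in the interior of $I$ so that the strand makes $n$ additional turns in the direction of increasing $\varphi$. Linear interpolation of $\varphi_0$ shows that $L(n)$ is well defined up to transverse isotopy.

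\begin{lemma}\label{L3.1}
We have $L(1)\simeq S(L)\simeq L(-1)$.
\end{lemma}

\begin{proof}
Consider a graph $t\mapsto(\theta(t),\varphi(t))$ with $0<\theta<2\pi$, oriented by decreasing $t$. It is embedded, and by \eqref{E2.1} it is positively transverse if and only if
\begin{equation}\label{E3.1}
\cos\theta+\varphi'(t)\sin\theta<0.
\end{equation}
Fix closed intervals $J\subset\operatorname{int}J'$ and $J'\subset\operatorname{int}I$. When $\theta\equiv\pi$, condition \eqref{E3.1} imposes nothing on $\varphi$. After a transverse isotopy we may therefore assume that $\varphi_0'<-1$ on $J'$.

Now \eqref{E3.1} holds over $J'$ for all values $\theta\in[\pi/4,\pi]$. Keeping $\varphi_0$ fixed, we can push the strand away from the equator over $J'$ until $\theta\equiv\pi/4$ over $J$. On the polar cap $\{\theta<\pi/2\}$, the form $\alpha$ is a positive multiple of $dt+R^2d\varphi$ with $R^2=\tan\theta$. Over $J$ the strand is a helix as in \ref{Tb}, and no other part of $L$ meets the solid cylinder that it surrounds.

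Add one turn to the helix by making $\varphi_0'$ more negative on $J$. By \ref{Tb}, the result is $S(L)$. The inequality $\varphi_0'<-1$ still holds on $J'$, so the strand can be pushed back to the equator, where it becomes $L(1)$.

The contactomorphism $(t,\theta,\varphi)\mapsto(t,2\pi-\theta,-\varphi)$ preserves the class of equatorial strands and reverses the sense of twisting. The same argument near the other pole thus gives $S(L)\simeq L(-1)$.
\end{proof}

\begin{corollary}\label{C3.2}
Suppose that the transverse knots $L$ and $L'$ both meet the segment in equatorial strands and are smoothly isotopic in $M$. Then $L\simeq L'(n)$ for some $n\geq0$.
\end{corollary}

\begin{proof}
By Lemma \ref{L3.1} and \ref{Ta},
\[
S^2(L)\simeq S(L(1))\simeq L(1)(-1)\simeq L.
\]
By \ref{Tc}, we have $S^m(L)\simeq S^n(L')$ for some $m$ and $n$. Stabilizing both sides once more if necessary, we may take $m$ even. Then $L\simeq S^m(L)\simeq S^n(L')\simeq L'(n)$.
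\end{proof}

\subsection{From Homotopy to Transverse Isotopy}

\begin{proposition}\label{P3.3}
Let $M$ contain disjoint segments $W_1,\dots,W_k$. Let $L=L_1\cup\dots\cup L_k$ and $L'=L_1'\cup\dots\cup L_k'$ be transverse links such that:
\begin{itemize}
\item $L_i$ and $L_i'$ meet $W_i$ in the same equatorial strand and miss the other segments;
\item $L_i'\cap L_j=\emptyset$ for $i\neq j$;
\item the arcs of $L_i$ and $L_i'$ outside $W_i$ are homotopic, relative to their ends, in the complement of the interiors of all the segments.
\end{itemize}
Then $L\simeq L_1'(n_1)\cup\dots\cup L_k'(n_k)$ for some integers $n_i\geq 0$.
\end{proposition}

\begin{proof}
We replace the components one at a time. Suppose that $L_j$ has been replaced by $L_j'(n_j)$ for all $j<i$. Let $M_i$ be the complement in $M$ of the current components other than $L_i$. It contains $L_i$, $L_i'$ and $W_i$. By Corollary \ref{C3.2} applied in $M_i$, it suffices to show that $L_i$ and $L_i'$ are smoothly isotopic in $M_i$.

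A generic homotopy from $L_i$ to $L_i'$ outside the segments is an isotopy in $M_i$, except at finitely many moments. At each of these, a short arc $b$ of the $i$-th component crosses a strand $c$ of the $j$-th component, possibly with $j=i$. Each crossing can be replaced by an isotopy, using the light bulb trick.

To see this, choose a sphere $\{t\}\times S^2\subset W_j$. It meets the whole link transversely in one point, which lies on the $j$-th component. Join $c$ to this point by an arc of the $j$-th component that avoids $b$. Such an arc exists also when $j=i$, since there are two directions to choose from. Crossing $c$ changes $b$ by a band sum with a meridian of $c$. Slide this meridian along the chosen arc onto the sphere. There it bounds the complementary disk of the sphere, which is disjoint from the link. The band sum is therefore undone by an isotopy of the $i$-th component in $M_i$.
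\end{proof}

We shall turn transverse isotopies into surfaces by the following well-known observation; compare \cite{EG} and \cite[Lemma 2.10]{BD}.

\begin{lemma}\label{L3.4}
Let $\alpha_M$ be a contact form on $M$, and suppose that $L\simeq L'$. Then $\big((-\infty,0]\times M,\ d(e^s\alpha_M)\big)$ contains a disjoint union of embedded symplectic half-cylinders that agrees with $\R\times L$ near $s=0$ and with $\R\times L'$ for $s\ll0$.
\end{lemma}

\begin{proof}
Let $\gamma_\tau(u)$, $\tau\in[0,1]$, parametrize the isotopy. Choose $\kappa:(-\infty,0]\to[0,1]$ with $\kappa=0$ near $0$ and $\kappa=1$ for $s\ll0$. The embedding $(s,u)\mapsto(s,\gamma_{\kappa(s)}(u))$ pulls the symplectic form back to
\[
e^s\big(\alpha_M(\partial_u\gamma)+\kappa'(s)\,d\alpha_M(\partial_\tau\gamma,\partial_u\gamma)\big)\,ds\wedge du.
\]
This is positive if $|\kappa'|$ is small enough.
\end{proof}

\section{Removing Double Points}\label{S4}

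This section is devoted to the proof of Theorem \ref{T1}. Let $f$ be a spanning map satisfying \eqref{E1.1}, and let $C_1,\dots,C_k$ be the zero circles in $f(\partial\Sigma)$. For each $i$, choose an equatorial annulus $A_i$ along $C_i$. We use $\Psi_{A_i}$ to identify a punctured neighborhood of $C_i$ symplectically with the model. Tubes, segments and equatorial annuli refer to these identifications until the last step of the proof. By \ref{N2}, the annulus $A_i$ means the same thing before and after the identification.

\subsection{A Symplectic Immersion}
We use Gromov's $h$-principle for isosymplectic immersions in its relative form.

\begin{theorem}[{\cite[Section 3.4.2]{Gr}; see also \cite[Section 16.4]{EM}}]\label{T4.1}
Let $(F,\sigma)$ be a compact symplectic surface with boundary, and let $(W,\omega)$ be a symplectic 4-manifold. Let $f:F\to W$ be a smooth map with $f^*\omega=\sigma$ near $\partial F$, and suppose that $f^*\omega$ and $\sigma$ have the same integral over each component of $F$. Suppose also that $f$ is covered by a bundle map $\Phi:TF\to TW$ with $\Phi^*\omega=\sigma$ and $\Phi=df$ near $\partial F$. Then $f$ is homotopic, relative to a neighborhood of $\partial F$, to an immersion $g$ with $g^*\omega=\sigma$.
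\end{theorem}

\begin{proposition}\label{P4.2}
The map $f$ is homotopic to a spanning immersion $g$ with the following properties.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item $g^{-1}(Z)=\partial\Sigma$, and $g^*\omega>0$ on $\Sigma\setminus\partial\Sigma$.
\item There are disjoint tubes $N_i$ around $C_i$ such that $g$ maps $g^{-1}(N_i)$ diffeomorphically onto $A_i\cap N_i$.
\item The self-intersections of $g$ are finitely many transverse double points. Each is the center of a Darboux ball $B_j$ in which the image is a union of two linear planes. These balls are disjoint from one another and from the tubes.
\end{enumerate}
\end{proposition}

\begin{proof}
After a homotopy, $f$ maps a collar of $\partial\Sigma$ diffeomorphically onto a collar of $\bigcup C_i$ in $\bigcup A_i$. By general position, the interior of $\Sigma$ misses the 1-manifold $Z$. Remove a smaller open collar from $\Sigma$ to obtain a compact surface $F$. If this collar is thin enough, each component of $F$ still has positive area. We can then choose an area form $\sigma$ on $F$ that equals $f^*\omega$ near $\partial F$ and has the same integral as $f^*\omega$ over each component.

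The linear symplectic injections $\R^2\to\R^4$ form a space homotopy equivalent to $U(2)/U(1)=S^3$. Since $\dim F=2$, there is no obstruction to extending $df$ from a neighborhood of $\partial F$ to a bundle map $\Phi$ as in Theorem \ref{T4.1}. Apply that theorem with $W=X\setminus Z$, and put the collar back.

The image of $F$ is a compact subset of $X\setminus Z$, so it misses all sufficiently small tubes. This gives (I1) and (I2). The condition $g^*\omega>0$ is $C^1$-open. We may thus perturb $g$ outside the tubes so that it is generic, and then replace each sheet by its tangent plane in a small Darboux ball around each double point.
\end{proof}

\subsection{A Domain with Convex Boundary}
Let $P=\bigcup N_i\cup\bigcup B_j$ and $C=\bigcup C_i$. On $P\setminus C$ there is a Liouville vector field, equal to $\partial_s$ on the tubes and radial on the balls. It points out of $P$ and is tangent to every sheet of $g(\Sigma)$.

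The preimage $g^{-1}(P)$ consists of a collar of $\partial\Sigma$ and two disks for each double point. Every component of $\Sigma$ has boundary. We can therefore join each of these disks to the collar by an arc in $\Sigma$, with the arcs pairwise disjoint and their interiors outside $g^{-1}(P)$. Their images $\gamma_1,\gamma_2,\dots$ are disjoint embedded arcs in $X$. We arrange that they follow Liouville trajectories near their ends.

\begin{lemma}\label{L4.3}
One can attach arbitrarily thin 1-handles to $P$ along the arcs $\gamma_l$, inside $X$, to obtain a compact domain $D$ with the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} The Liouville vector field extends from $P\setminus C$ to a neighborhood of $D\setminus C$. It points transversely out of $D$ and is tangent to $g(\Sigma)$.
\item\label{D2} Each handle meets $g(\Sigma)$ in a single strip around its core. In particular, $g^{-1}(D)$ is a collar of $\partial\Sigma$.
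\end{enumerate}
\end{lemma}

\begin{proof}
Recall Weinstein's model \cite{We} for a 1-handle. It is $\R^4$ with the form $dp\wedge dq+dx\wedge dy$ and the Liouville field
\[
2p\,\partial_p-q\,\partial_q+\tfrac12(x\,\partial_x+y\,\partial_y).
\]
The core is the interval $|q|\leq1$ on the $q$-axis. The Liouville field is tangent to the symplectic plane $\Pi=\{x=y=0\}$. On the hypersurfaces $q=\pm1$ the contact form is $\pm dp+\frac12(x\,dy-y\,dx)$, and $\Pi$ meets them in the $p$-axis.

The surface $g(\Sigma)$ meets $\partial P$ in transverse curves. By Darboux's theorem for a transverse arc, neighborhoods of the two ends of the core are identified with neighborhoods of the two ends of $\gamma_l$. These identifications preserve the Liouville forms, take $\{q=\pm1\}$ to $\partial P$, and take $\Pi$ to $g(\Sigma)$.

Extend them first to an area-preserving identification of a strip around the core in $\Pi$ with a strip around $\gamma_l$ in $g(\Sigma)$. Extend them next to the symplectic normal bundles of these strips, which is possible because $Sp(2,\R)$ is connected. The relative symplectic neighborhood theorem now gives a symplectomorphism from a neighborhood of the core to a neighborhood of $\gamma_l$. It takes $\Pi$ to $g(\Sigma)$ and is unchanged near the ends.

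A sufficiently thin Weinstein handle lies in this neighborhood and meets $\Pi$ in a strip. This proves \ref{D1} and the first assertion of \ref{D2}. Finally, $g^{-1}(D)$ is obtained from a collar by attaching disks, each along one strip, so it is again a collar.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We divide the proof into four steps.

\smallskip
\Step 1. Two links in $\partial D$. Let $M=\partial D$, with the contact form $\alpha_M$ induced by the Liouville field. By Lemma \ref{L4.3},
\[
L=g(\Sigma)\cap M
\]
is a transverse link with one component $L_i$ for each circle $C_i$.

In $\partial N_i$, choose a segment $W_i$ that misses the ends of the arcs $\gamma_l$. The equatorial knot $A_i\cap\partial N_i$ passes through the ends that lie on $\partial N_i$. Perturb its defining function $\varphi_0$ outside $W_i$ to get an equatorial knot $L_i'$ that avoids them. We take the handles so thin that $\partial N_i$ is not altered along $W_i\cup L_i'$. Then $W_i$ and $L_i'$ lie in $M$. We put $L'=\bigcup L_i'$.

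\smallskip
\Step 2. The links are transversely isotopic up to twisting. We check the hypotheses of Proposition \ref{P3.3}. The knot $L_i$ follows $A_i\cap\partial N_i$, except for finitely many excursions. Each excursion runs along one handle to a sphere $\partial B_j$, travels around one of the two circles of $g(\Sigma)\cap\partial B_j$, and returns along the same handle. In particular, $L_i$ does not meet $\partial N_{i'}$ for $i'\neq i$. This gives the first two hypotheses.

For the third, consider the lateral boundary $[-1,1]\times S^2$ of that handle together with the twice punctured sphere $M\cap\partial B_j$. Their union is simply connected and contains the excursion. So each excursion can be homotoped, with its ends fixed, into the 2-sphere at the foot of its handle. After these homotopies, the arcs of $L_i$ and $L_i'$ outside $W_i$ both lie in the closure of $(M\cap\partial N_i)\setminus W_i$. This set is a product of an interval and $S^2$ with some balls removed, and is simply connected as well. Hence the two arcs are homotopic relative to their ends.

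By Proposition \ref{P3.3},
\[
L\simeq L'':=L_1'(n_1)\cup\dots\cup L_k'(n_k).
\]
Each component of $L''$ is an equatorial knot in $\partial N_i$. Let $A_i''$ be its equatorial annulus.

\smallskip
\Step 3. Replacing the surface inside $D$. The backward Liouville flow is defined for all time on $D\setminus C$, because a trajectory takes infinite time to reach $C$. It gives a symplectic embedding
\[
\big((-\infty,0]\times M,\ d(e^s\alpha_M)\big)\hookrightarrow(D\setminus C,\omega).
\]
The Liouville field was not changed on the tubes. So the image of $(-\infty,0]\times L''$ is the union of the annuli $(A_i''\cap N_i)\setminus C_i$.

Replace $g(\Sigma)\cap D$ by the half-cylinders of Lemma \ref{L3.4}, together with $C$. Near $M$ the new pieces agree with $g(\Sigma)$, since $g(\Sigma)$ is tangent to the Liouville field. Near $C_i$ they agree with $A_i''$. They are embedded and pairwise disjoint, and $g$ has no double points outside $D$. By \ref{D2}, we have exchanged one collar of $\partial\Sigma$ for another. The result is a topological embedding $g':\Sigma\to X$ that is smooth and symplectic on the interior and satisfies $(g')^{-1}(Z)=\partial\Sigma$.

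We claim that $g'$ is homotopic to $g$ as a map of pairs. They differ only on annuli, which both maps send into $D$. On each annulus they agree on the outer boundary circle, and they send the inner one to $C_i$ with degree one. After a homotopy within $C_i$, they agree on the inner circle too.

The domain $D$ retracts onto a graph that contains $C_i$ as an embedded cycle. Thus $D$ is aspherical, and $[C_i]$ belongs to a basis of the free fundamental group of its component. The two images of an arc across the annulus form a loop that commutes with $[C_i]$. This loop is therefore a power of $[C_i]$, and it can be removed by rotating the inner circle along $C_i$. The two maps then agree on the boundary and on the arc, and the claim follows from $\pi_2(D)=0$.

\smallskip
\Step 4. Smoothness at the boundary. In the smooth coordinates of $X$, the image of $g'$ near $C_i$ is $\Psi_{A_i}(A_i'')$. Apply the isotopies of \ref{N3} for the pairs $(A_i,A_i'')$, with disjoint supports. They preserve the homotopy class and keep the surface embedded and symplectic. Near $C_i$ the image becomes $\Psi_{A_i''}(A_i'')$, which equals $A_i''$ by \ref{N2}. This annulus is smooth up to $C_i$ and induces its canonical orientation. After a reparametrization of the collar, we obtain a symplectic embedding homotopic to $f$. This completes the proof of Theorem \ref{T1}.\qed

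\section{Closed 4-Manifolds}\label{S5}

In this section $X$ is closed and connected, and $Z\neq\emptyset$. Since $\int_X\omega\wedge\omega>0$, the class $[\omega]$ is non-zero. Hence $H_2(X;\Z)$ contains classes of arbitrarily large area.

\begin{proof}[Proof of Corollary \ref{C1}]
The oriented 1-manifold $Z$ is dual to the Euler class of $\Lambda^+$, which vanishes; see \cite[Section 1]{Pe1}. So there are classes $E$ with $\partial E=[Z]$. Adding a closed class of large area makes the area of $E$ positive.

Every class $E$ with $\partial E=[Z]$ is represented by a spanning map from a connected surface. The genus of this surface can be increased by attaching handles that are mapped to a point. If $X$ is simply connected, there is a spanning map from a connected planar surface with boundary $Z$. Its class can be changed by any element of $H_2(X;\Z)=\pi_2(X)$ without changing the genus. Now apply Theorem \ref{T1}.
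\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Each zero circle bounds a map of a disk, and each pair of them bounds a map of an annulus. Connected sum with a map of $S^2$ of large area gives \eqref{E1.1}. Apply Theorem \ref{T1} to the disjoint union of the disks, or to the annulus.
\end{proof}

For the remaining corollary, fix a metric for which $\omega$ is self-dual, and let $J$ be the resulting almost complex structure on $X\setminus Z$.

\begin{theorem}[{\cite[Theorems 1.2 and 2.2]{T99}}]\label{T5.1}
Under the assumption of Corollary \ref{C2}, there is a closed $J$-holomorphic subvariety of $X\setminus Z$ with finite $\omega$-area, with irreducible components $F_a$ and multiplicities $m_a\geq1$, such that the class
\[
E=\sum_a m_a[F_a]\in H_2(X,Z;\Z)
\]
has $2E$ Poincar\'e dual to $c_1(\s)+c_1(K)$. It has intersection number $1$ with every linking 2-sphere of $Z$.
\end{theorem}

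The linking spheres are oriented by the standard orientation of $\R^3$ in the coordinates of Section \ref{S2.1}. An equatorial annulus has intersection number $1$ with them, so the last assertion means that $\partial E=[Z]$.

\begin{proof}[Proof of Corollary \ref{C2}]
By Corollary \ref{C1}, it suffices to show that $\langle\omega,E\rangle>0$. Near $Z$, the radial Poincar\'e lemma gives $\omega=d\eta$ with $\eta=O(r^2)$. Let $\chi_\epsilon$ be a cut-off function that equals $1$ near $Z$, is supported in $\{r\leq\epsilon\}$, and satisfies $|d\chi_\epsilon|=O(r^{-1})$. The form $\omega-d(\chi_\epsilon\eta)$ has compact support in $X\setminus Z$ and represents the area homomorphism.

We have $|d(\chi_\epsilon\eta)|=O(r)$, uniformly in $\epsilon$. On the other hand, the restriction of $\omega$ to a $J$-complex line is at least a fixed positive multiple of $r$ times the Riemannian area form. Therefore
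\[
\Big|\langle\omega,[F_a]\rangle-\int_{F_a}\omega\Big|\leq c\int_{F_a\cap\{r\leq\epsilon\}}\omega
\]
for a constant $c$ independent of $\epsilon$. The right hand side tends to zero with $\epsilon$, because $F_a$ has finite area. Thus
\[
\langle\omega,[F_a]\rangle=\int_{F_a}\omega>0
\]
for every $a$.

In particular, no component lies in a tubular neighborhood $N$ of $Z$, since $H_2(N,Z)=0$. The components are locally finite in $X\setminus Z$, so there are only finitely many. There is at least one, because $\partial E=[Z]\neq0$ in $H_1(Z;\Z)$. It follows that $\langle\omega,E\rangle>0$.
\end{proof}

\end{document}
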